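\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\mC}{\mathcal{C}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\hey}{\mathbf{Hey}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\wt}[1]{\lVert #1\rVert}
\newcommand{\wa}{\mathsf{a}}
\newcommand{\wb}{\mathsf{b}}
\newcommand{\wc}{\mathsf{c}}
\newcommand{\Himp}{\ensuremath{(\mathrm{H}_{\to})}}
\newcommand{\Hand}{\ensuremath{(\mathrm{H}_{\wedge})}}
\newcommand{\Hbot}{\ensuremath{(\mathrm{H}_{\bot})}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Dialectica Principles in G\"odel Hyperdoctrines:\\ a Characterisation and a Counterexample}
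\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
G\"odel's Dialectica interpretation replaces an implication between two formulae of shape $\exists\forall$ by a third formula of that shape. Trotta, Spadetto and de Paiva proved that this replacement is a logical equivalence in any G\"odel hyperdoctrine satisfying three further hypotheses: existential-free predicates are closed under implication, they are closed under finite conjunction, and falsehood is quantifier-free.
We determine exactly when the equivalence holds. Apart from an inhabitation condition on sorts, it amounts to closure under binary conjunction alone, and also to the Principle of Independence of Premise.
We then show that these conditions are automatic as soon as there is a decidable predicate taking both truth values. Thus all three hypotheses can be dropped for every G\"odel hyperdoctrine that interprets arithmetic.
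Finally, we show that they cannot be dropped for arbitrary G\"odel hyperdoctrines, even when all sorts are inhabited. We construct one in which truth, falsehood and equality are quantifier-free, and in which Markov Principle, Independence of Premise and the Dialectica equivalence all fail, although the corresponding rules hold.
\end{abstract}

\section{Introduction}
Most clauses of G\"odel's Dialectica interpretation \cite{godel58} only move quantifiers to the front of a formula in ways that a constructivist accepting choice would allow. The clause for implication is the exception. To justify it one also needs a form of Independence of Premise and a form of Markov Principle \cite{troelstra}.

The categorical study of this clause began with de Paiva's Dialectica categories \cite{depaiva}. Hyland \cite{hyland} moved the construction to fibred preorders, and Hofstra \cite{hofstra} decomposed it into two free completions, one for each quantifier. Trotta, Spadetto and de Paiva \cite{fibration,lfcs} described its outputs intrinsically, as \emph{G\"odel fibrations} and \emph{G\"odel doctrines}, using the existential-free elements of Maietti and Trotta \cite{mt}. The description was later extended to dependent types by Trotta, Weinberger and de Paiva \cite{hilbert}.

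In a G\"odel hyperdoctrine the logical principles behind the interpretation are available as \emph{rules}. The passage from rules to \emph{principles} is the subject of \cite{notonly,tsp}. The main result of the latter paper, \cite[Thm.~5.11]{tsp}, is that the equivalence:
\begin{gather*}
(\exists u.\forall x.\psi_D(u,x))\to(\exists v.\forall y.\phi_D(v,y))\\
\dashv\vdash\ \exists f_0,f_1.\forall u,y.\big(\psi_D(u,f_1(u,y))\to\phi_D(f_0(u),y)\big)
\end{gather*}
holds for quantifier-free $\psi_D$ and $\phi_D$, provided that:
\begin{itemize}
\item[\Himp] existential-free predicates are closed under implication;
\item[\Hand] existential-free predicates are closed under finite conjunction;
\item[\Hbot] the predicate $\bot$ is quantifier-free.
\end{itemize}
We call this equivalence (DI). We know of no later result that weakens these hypotheses. They are a real restriction, since \Himp{} fails in the model given by G\"odel's own system T (Remark \ref{rem:halting}).

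The purpose of this paper is to decide whether they are needed. We first prove that (DI) holds \emph{if and only if} existential-free predicates are closed under binary conjunction and the sorts satisfy an inhabitation condition (Theorem \ref{thm:char}). Closure under conjunction also appears as a separate condition in the characterisation of existential completions of primary doctrines \cite{mt,mt2}, so the natural question is whether the richer structure of a G\"odel hyperdoctrine forces it.

The answer has two parts. If the hyperdoctrine has one decidable predicate that is somewhere true and somewhere false, then both conditions follow, and (DI) holds with no further hypothesis (Theorem \ref{thm:decidable}). This covers every G\"odel hyperdoctrine interpreting Heyting arithmetic. In general, however, the answer is negative: there is a G\"odel hyperdoctrine satisfying \Hbot{} in which even Markov Principle fails (Theorem \ref{thm:counter}). Its construction, from a typed $\lambda$-calculus with generic terms, takes up the second half of the paper. As a by-product we find exactly which subsets of the three hypotheses suffice for (DI) (Corollary \ref{cor:subsets}).

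Statements and numbers from \cite{tsp} are quoted from its arXiv version of May 2022.

\section{G\"odel hyperdoctrines}
We collect here the definitions from \cite{tsp} that we need, and fix the principles to be studied.

\subsection{Doctrines and their internal language}
Let $\mC$ have finite products. By a \textbf{Heyting doctrine} we mean a functor:
\[P\colon\mC^{\op}\longrightarrow\hey\]
into Heyting algebras such that reindexing along each projection $A\times X\to A$ has adjoints $\exists x$ and $\forall x$, which commute with reindexing in $A$. It has \textbf{equality} if each $P(X\times X)$ contains a predicate $x=y$ with $\top\vdash x=x$ and $x=y\wedge\alpha(a,x)\vdash\alpha(a,y)$ for all $\alpha$. Here, as everywhere below, we use the internal language \cite{pitts}: objects are sorts, arrows are terms, reindexing is substitution, and $\vdash$ is the order of a fibre. Many-sorted intuitionistic logic, with possibly empty sorts, is sound for this language.

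A \textbf{hyperdoctrine} is a Heyting doctrine in which reindexing $P_f$ along \emph{every} arrow has adjoints $\exists_f$ and $\forall_f$, subject to the Beck-Chevalley conditions $\exists_kP_h=P_g\exists_f$ and $\forall_kP_h=P_g\forall_f$ for \emph{every} pullback square $fh=gk$ of $\mC$. A hyperdoctrine has equality, given by $\exists_\Delta\top$.

\subsection{Quantifier-free elements}
\begin{definition}
A predicate $\alpha\in P(I)$ is \textbf{existential-free} if, for every $f\colon A\to I$ and $\beta\in P(A\times B)$ with $\alpha(f(a))\vdash\exists b.\beta(a,b)$, there is an arrow $t\colon A\to B$ with $\alpha(f(a))\vdash\beta(a,t(a))$.

It is \textbf{quantifier-free} if it is existential-free and, for every $f\colon A\to I$ and every existential-free $\beta\in P(A\times B)$ with $\forall b.\beta(a,b)\vdash\alpha(f(a))$, there is an arrow $t\colon A\to B$ with $\beta(a,t(a))\vdash\alpha(f(a))$.
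\end{definition}

Both classes are closed under reindexing. A subscript $D$ marks a quantifier-free predicate.

\begin{definition}\label{def:godel}
A Heyting doctrine over a cartesian closed category is a \textbf{G\"odel doctrine} when:
\begin{itemize}
\item[(i)] every predicate has the form $\exists u.\alpha$ with $\alpha$ existential-free;
\item[(ii)] if $\alpha$ is existential-free, then so is $\forall x.\alpha$;
\item[(iii)] every existential-free predicate has the form $\forall x.\alpha_D$ with $\alpha_D$ quantifier-free.
\end{itemize}
If it is also a hyperdoctrine, it is a \textbf{G\"odel hyperdoctrine}.
\end{definition}

We use one result about these doctrines without proof.

\begin{proposition}[Skolemisation {\cite[Prop.~3.11]{tsp}}]\label{prop:skolem}
In a G\"odel doctrine, every $\alpha\in P(A\times B\times C)$ satisfies:
\[a:A\;|\;\forall b.\exists c.\alpha(a,b,c)\dashv\vdash\exists f:C^B.\forall b.\alpha(a,b,f(b)).\]
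\end{proposition}

\subsection{Logical principles}
In the following schemes $\alpha$ ranges over existential-free predicates and $\beta$ over all predicates. They are the \textbf{Principle of Independence of Premise}, the \textbf{Modified Markov Principle} and \textbf{Markov Principle}:
\begin{align*}
\alpha(a)\to\exists b.\beta(a,b)&\vdash\exists b.(\alpha(a)\to\beta(a,b)),\tag{IP}\\
(\forall x.\alpha(a,x))\to\phi_D(a)&\vdash\exists x.(\alpha(a,x)\to\phi_D(a)),\tag{MMP}\\
\neg\forall x.\psi_D(a,x)&\vdash\exists x.\neg\psi_D(a,x).\tag{MP}
\end{align*}
Under \Hbot, (MP) is a special case of (MMP). The \textbf{Dialectica equivalence} asks that, for all $\psi_D\in P(I\times U\times X)$ and $\phi_D\in P(I\times V\times Y)$:
\begin{equation*}\tag{DI}
\begin{gathered}
i:I\;|\;(\exists u.\forall x.\psi_D(i,u,x))\to(\exists v.\forall y.\phi_D(i,v,y))\dashv\vdash\\
\exists f_0:V^U,f_1:X^{U\times Y}.\forall u,y.\big(\psi_D(i,u,f_1(u,y))\to\phi_D(i,f_0(u),y)\big).
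\end{gathered}
\end{equation*}
Giving $f_0$ and $f_1$ the free variable $i$ as a further argument, as in \cite{tsp}, yields an equivalent formula. The entailment from right to left is intuitionistically valid.

\section{A characterisation of the Dialectica equivalence}
Throughout this section and the next, $P$ is a G\"odel hyperdoctrine over $\mC$. We isolate two properties and show that together they are equivalent to (DI).

\begin{definition}
We say that $P$ is \textbf{conjunctive} if $\alpha\wedge\beta$ is existential-free whenever $\alpha$ and $\beta$ are. We say that $P$ has \textbf{inhabited sorts} if, whenever $P(A)$ contains a quantifier-free predicate, there is an arrow from $A$ to every object of $\mC$.
\end{definition}

\begin{remark}\label{rem:points}
A conjunctive $P$ need not have $\top$ existential-free. The second property holds if every object $X$ has a global element $1\to X$. This in turn follows from \Hbot, by taking a witness for $\bot\vdash\exists x:X.\top$ in $P(1)$.
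\end{remark}

\subsection{Independence of Premise and Markov Principle}
The `if' part of the next result is \cite[Thm.~5.7]{tsp}. We repeat its short argument to make clear that only binary conjunctions are involved.

\begin{proposition}\label{prop:ip}
$P$ satisfies \textup{(IP)} if and only if it is conjunctive.
\end{proposition}
\begin{proof}
Suppose $P$ is conjunctive, and write $\alpha\to\exists b.\beta$ as $\exists c.\gamma(a,c)$ with $\gamma$ existential-free. Then $\gamma\wedge\alpha\vdash\exists b.\beta$, so $\gamma\wedge\alpha\vdash\beta(a,t(a,c))$ for some $t$. Hence $\gamma$, and with it $\exists c.\gamma$, entails $\exists b.(\alpha\to\beta)$.

Conversely, assume (IP), and let $\gamma\wedge\alpha\vdash\exists b.\beta$ with $\gamma,\alpha\in P(A)$ existential-free. Then $\gamma\vdash\exists b.(\alpha\to\beta)$, and a witness $t$ for this sequent gives $\gamma\wedge\alpha\vdash\beta(a,t(a))$. The same argument applies after any reindexing of $\gamma$ and $\alpha$.
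\end{proof}

The same method yields (MMP), with no use of \Himp.

\begin{proposition}\label{prop:mmp}
If $P$ is conjunctive and has inhabited sorts, then it satisfies \textup{(MMP)}.
\end{proposition}
\begin{proof}
Write $(\forall x.\alpha(a,x))\to\phi_D(a)$ as $\exists c.\gamma(a,c)$ with $\gamma$ existential-free. Since $\phi_D\in P(A)$, there is an arrow $A\to X$. Instantiating $x$ with it justifies the first step in:
\[a:A,c:C\;|\;\forall x.(\gamma(a,c)\wedge\alpha(a,x))\vdash\gamma(a,c)\wedge\forall x.\alpha(a,x)\vdash\phi_D(a).\]
As $\gamma\wedge\alpha$ is existential-free and $\phi_D$ is quantifier-free, some $t\colon A\times C\to X$ satisfies $\gamma(a,c)\wedge\alpha(a,t(a,c))\vdash\phi_D(a)$. Therefore $\exists c.\gamma\vdash\exists x.(\alpha\to\phi_D)$.
\end{proof}

\subsection{Dialectica interpretation of implication}
\begin{theorem}\label{thm:char}
For a G\"odel hyperdoctrine $P$ the following are equivalent:
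\begin{enumerate}
\item $P$ satisfies \textup{(DI)};
\item $P$ satisfies \textup{(IP)} and has inhabited sorts;
\item $P$ is conjunctive and has inhabited sorts;
\item $P$ satisfies \textup{(IP)} and \textup{(MMP)}.
\end{enumerate}
\end{theorem}
\begin{proof}
Propositions \ref{prop:ip} and \ref{prop:mmp} give $(2)\Rightarrow(3)\Rightarrow(4)$. The implication $(4)\Rightarrow(1)$ is the traditional derivation \cite{troelstra}. Since $\forall x.\psi_D$ is existential-free, we have:
\begin{align*}
(\exists u.\forall x.\psi_D)\to(\exists v.\forall y.\phi_D)
&\vdash\forall u.((\forall x.\psi_D)\to\exists v.\forall y.\phi_D)\\
&\vdash\forall u.\exists v.\forall y.((\forall x.\psi_D)\to\phi_D)&&\text{by (IP)}\\
&\vdash\forall u.\exists v.\forall y.\exists x.(\psi_D\to\phi_D)&&\text{by (MMP)}
\end{align*}
and two applications of Proposition \ref{prop:skolem} give (DI).

Now assume (1). Let $\phi_D\in P(A)$ and let $X$ be any object. Apply (DI) with $U=V=Y=1$ and $\psi_D(a,x)=\phi_D(a)$, obtaining:
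\[a:A\;|\;\phi_D\vdash(\forall x.\psi_D)\to\phi_D\vdash\exists x:X.\top.\]
Since $\phi_D$ is existential-free, there is an arrow $A\to X$. So $P$ has inhabited sorts.

To prove (IP), use Definition \ref{def:godel} to write $\alpha(a)=\forall x.\psi_D(a,x)$ and $\beta(a,b)=\exists v.\forall y.\phi_D(a,b,v,y)$. Apply (DI) with $U=1$ and with $B\times V$ in place of $V$. It shows that $\alpha\to\exists b.\beta$ entails:
\[\exists b,v,f_1.\forall y.\big(\psi_D(a,f_1(y))\to\phi_D(a,b,v,y)\big),\]
and this entails $\exists b.(\alpha\to\beta)$ intuitionistically. Hence (2) holds.
\end{proof}

The inhabitation condition does not follow from closure properties.

\begin{example}\label{ex:empty}
Let $\mC$ be the poset $0<1$, let $P(0)=\{*\}$, and let $P(1)$ be the chain $\bot<\mu<\top$. This is a hyperdoctrine, with $\exists x:0.{*}=\bot$ and $\forall x:0.{*}=\top$: each Beck-Chevalley equation either lies in $P(0)$ or concerns a pullback along an identity. The predicate $*$ is quantifier-free. As there is no arrow $1\to0$, the existential-free elements of $P(1)$ are $\mu$ and $\top$, and only $\mu$ is quantifier-free. Thus $P$ is a G\"odel hyperdoctrine satisfying \Himp{} and \Hand. However:
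\[((\forall x:0.{*})\to\mu)=\mu\qquad\text{and}\qquad\exists x:0.({*}\to\mu)=\bot,\]
so (MMP) and (DI) fail. In particular \cite[Thm.~5.9]{tsp}, which derives (MMP) from \Himp, should be read with an inhabitation hypothesis. In the main theorem of \cite{tsp} this is supplied by \Hbot.
\end{example}

\section{Removing the closure hypotheses}
We now give two situations in which $P$ is automatically conjunctive. In both, the idea is to place $\alpha$ and $\beta$ in a single existential-free family and then quantify universally over the family.

\subsection{Decidable predicates}
\begin{definition}
A \textbf{proper decidable predicate} is a $d\in P(Z)$ such that:
\[\top\vdash d(z)\vee\neg d(z),\qquad\top\vdash\exists z.d(z),\qquad\top\vdash\exists z.\neg d(z),\]
the last two sequents being in the empty context.
\end{definition}

We do not ask $d$ to be existential-free, and we do not assume that $\mC$ has coproducts or definition by cases.

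\begin{theorem}\label{thm:decidable}
Every G\"odel hyperdoctrine with a proper decidable predicate satisfies \textup{(IP)}, \textup{(MMP)} and \textup{(DI)}.
\end{theorem}
\begin{proof}
We verify condition (3) of Theorem \ref{thm:char}.

\emph{Inhabitation.} Let $\alpha\in P(A)$ be existential-free, and write $\alpha(a)\wedge d(z)$ as $\exists b.\gamma(a,z,b)$ with $\gamma\in P(A\times Z\times B)$ existential-free. In context $a:A$ we have $\alpha\vdash\exists z.(\alpha\wedge d)\vdash\exists b.\top$ and $\alpha\vdash\exists z.\neg d$. So there are arrows $b_0\colon A\to B$ and $z_0\colon A\to Z$ with $\alpha(a)\vdash\neg d(z_0(a))$. Then:
\[a:A\;|\;\gamma(a,z_0(a),b_0(a))\vdash\alpha(a)\wedge d(z_0(a))\vdash\bot.\]
Hence $\bot\in P(A)$ is a reindexing of $\gamma$, and is existential-free. From $\bot\vdash\exists x:X.\top$ we obtain an arrow $A\to X$ for every $X$.

\emph{Conjunction.} Let $\alpha,\beta\in P(A)$ be existential-free. Choose an existential-free $\delta\in P(A\times Z\times C)$ with:
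\begin{equation}\label{eq:mix}
\exists c.\delta(a,z,c)\dashv\vdash(d(z)\wedge\alpha(a))\vee(\neg d(z)\wedge\beta(a)).
\end{equation}
By the first part there is an arrow $c_0\colon A\to C$. We have:
\[a:A,z:Z\;|\;\beta(a)\vdash\exists c.(\neg d(z)\to\delta(a,z,c)),\]
by cases: if $d(z)$ holds take $c=c_0(a)$, and if $\neg d(z)$ holds use \eqref{eq:mix}. Since $\beta$ is existential-free, there is $t\colon A\times Z\to C$ with $\beta(a)\wedge\neg d(z)\vdash\delta(a,z,t(a,z))$. Next we have:
\[a:A,z:Z\;|\;\alpha(a)\vdash\exists c.(\beta(a)\to\delta(a,z,c)),\]
again by cases: if $d(z)$ holds use \eqref{eq:mix}, and if $\neg d(z)$ holds take $c=t(a,z)$. Since $\alpha$ is existential-free, there is $s\colon A\times Z\to C$ with:
\[a:A\;|\;\alpha(a)\wedge\beta(a)\vdash\forall z.\delta(a,z,s(a,z)).\]
The converse holds too. By \eqref{eq:mix}, the right-hand side entails $\alpha(a)$ because $\exists z.d(z)$ holds, and it entails $\beta(a)$ because $\exists z.\neg d(z)$ holds. So $\alpha\wedge\beta$ is existential-free by Definition \ref{def:godel}(ii).
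\end{proof}

\begin{corollary}\label{cor:arith}
A G\"odel hyperdoctrine $P$ satisfies \textup{(DI)} in each of the following cases:
\begin{enumerate}
\item $P$ contains a model of Heyting arithmetic, carried by an object of $\mC$;
\item $\mC$ has a coproduct $1+1$, and $P(1+1)\to P(1)\times P(1)$ is an isomorphism.
\end{enumerate}
\end{corollary}
\begin{proof}
Take for $d$ the predicate $z=0$ in the first case, and the predicate corresponding to $(\top,\bot)$ in the second.
\end{proof}

All three hypotheses of \cite{tsp} may fail in these cases. For instance, take $P(I)=\{0,p,q,1\}^I$ over non-empty sets, with values in the four-element Boolean algebra. The existential-free predicates are those with values in $\{0,p,q\}$, and the quantifier-free ones are those with values in $\{p,q\}$. So $P$ is a G\"odel hyperdoctrine in which $\top$, which equals $\bot\to\bot$, is not existential-free and $\bot$ is not quantifier-free.

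\subsection{Closure under implication}
The next argument adapts the Russell-Prawitz definition of conjunction from implication and universal quantification \cite{prawitz}.

\begin{proposition}\label{prop:imp}
If $P$ satisfies \Himp{} and every object of $\mC$ has a global element, then $P$ is conjunctive.
\end{proposition}
\begin{proof}
Let $\alpha,\beta\in P(A)$ be existential-free and let $\alpha\wedge\beta\vdash\exists y:Y.\gamma(a,y)$. As in Proposition \ref{prop:ip}, it suffices to find a witness for this sequent. Let $b_0,b_1$ be the global elements of $B=Y^{Y\times Y}$ naming the two projections, and let $\epsilon$ be the sentence $b_0=b_1$. Evaluation gives $\epsilon\vdash y=y'$ for $y,y':Y$. Choose an existential-free $\delta$ with:
\[\exists c.\delta(a,b,c)\dashv\vdash(b=b_0\wedge\alpha(a))\vee(b=b_1\wedge\beta(a)).\]
Since $\alpha$ and $\beta$ are existential-free, there are arrows $s_0,s_1$ with:
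\[\alpha\vdash\delta(a,b_0,s_0(a))\vdash\alpha\vee\epsilon\qquad\text{and}\qquad\beta\vdash\delta(a,b_1,s_1(a))\vdash\beta\vee\epsilon.\]
The predicate $\mu=\forall b,c.((\alpha\to(\beta\to\delta))\to\delta)$ is existential-free by \Himp, and $\alpha\wedge\beta\vdash\mu$. Instantiating $\mu$ at $(b_0,s_0(a))$ and at $(b_1,s_1(a))$ gives $\mu\vdash(\alpha\wedge\beta)\vee\epsilon$.

Both disjuncts entail $\exists y.(\alpha\wedge\beta\to\gamma(a,y))$; for $\epsilon$, any global element of $Y$ is a witness. Hence $\mu\vdash\alpha\wedge\beta\to\gamma(a,t(a))$ for some $t$, and so $\alpha\wedge\beta\vdash\gamma(a,t(a))$.
\end{proof}

\begin{remark}\label{rem:halting}
The hypothesis \Himp{} is much stronger than (DI) requires. Together with \Hbot{} and (MP), it gives for each $\psi_D$ an arrow $t$ with:
\[a:A\;|\;\neg\forall x.\psi_D(a,x)\vdash\neg\psi_D(a,t(a)).\]
Consider G\"odel's own model, the Dialectica completion of the decidable predicates of system T, and let $\psi_D(a,x)$ say that machine $a$ has not halted after $x$ steps. Such a $t$ would be a computable bound on halting times, so \Himp{} fails there. Theorems \ref{thm:char} and \ref{thm:decidable} do apply to that model, since their proofs use only the structure of a Heyting doctrine.
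\end{remark}

\section{A G\"odel hyperdoctrine without Markov Principle}
It remains to decide whether (DI) holds in every G\"odel hyperdoctrine once empty sorts are excluded. By Theorem \ref{thm:decidable}, in a counterexample no sort can split into two inhabited decidable parts. We therefore build a base category whose objects behave like irreducible spaces with generic points. We take the existential completion of its closed sets, and form a Kripke model inside that completion. A final change of base secures the Beck-Chevalley conditions.

\subsection{Generic terms}
We work in the simply typed $\lambda$-calculus with one base type $o$ and function types, identifying $\beta\eta$-equal terms. Every term has a unique long normal form $\lambda\vec y.h\vec N$, where the head $h$ is a variable or a constant and $h\vec N$ has type $o$. A variable \textbf{occurs} in a term if it is free in the normal form. A \textbf{sort} is a finite list of types, and a term of a given sort is a tuple. For a sort $J=(J_1,\dots,J_r)$ and a type $X$, we write $J\to X$ for $J_1\to\dots\to J_r\to X$.

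Constants are introduced in stages $0,1,2,\dots$. At each stage, for every sort $J$, every type $X$, and every tuple $g(j)$ of terms built from variables $j:J$ and constants of earlier stages, we introduce two new constants of type $J\to X$. One is called \textbf{movable} and the other \textbf{rigid}. We call $J$ their \textbf{arity} and $g$ their \textbf{guard}. Empty lists are allowed, so there are infinitely many rigid constants of type $o$.

Let $\mC$ be the category whose objects are sorts and whose arrows $J\to A$ are terms $g(j)$ of sort $A$, with these constants allowed. It is cartesian closed \cite{lambekscott}. The set $|A|$ of closed terms of sort $A$ is the set of global elements of $A$, and it is non-empty.

We need a measure of terms in which a constant counts for more than its guard. For a constant $k\colon J\to X$ with guard $g$ of sort $A$, take a new symbol $\hat k\colon J\to A\to X$. By recursion on stages put:
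\[k^*=\lambda j.\hat k\,j\,g^*(j),\]
where $M^*$ denotes the result of replacing each constant $k'$ of $M$ by $k'^*$. The \textbf{weight} $\wt M$ is the number of occurrences of hatted symbols in the normal form of $M^*$. The weight of a tuple is the sum of the weights of its entries. Directly from the definition:
\begin{equation}\label{eq:weight}
\begin{gathered}
\wt{\lambda y.M}=\wt M,\qquad\wt{y\vec N}=\wt{\vec N},\\
\wt{k\vec L\vec N}=1+\wt{\vec L}+\wt{g(\vec L)}+\wt{\vec N},
\end{gathered}
\end{equation}
where $y$ is a variable, $k$ has arity $J$ and guard $g$, the tuple $\vec L$ has sort $J$, and $\vec N$ may be empty.

\begin{definition}
A \textbf{generic term} is a closed term $\tau=k\vec L$, where $k$ is a movable constant of arity $J$ and $\vec L\in|J|$.
\end{definition}

Substituting $\tau=k\vec L$ for a variable $x$ creates no redex. The normal form of $M[\tau/x]$ is obtained from that of $M$ by replacing each head $x$ with $k\vec L$.

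\begin{lemma}\label{lem:generic}
Let $\tau$ be a generic term of the same type as the variable $x$.
\begin{enumerate}
\item If $x$ occurs in $M$, then $\wt{M[\tau/x]}\geq\wt\tau$.
\item If $\wt M,\wt{M'}<\wt\tau$ and $M[\tau/x]=M'[\tau/x]$, then $M=M'$.
\item If $M$ has type $o$ and $M[\tau/x]=c\vec N$ with $c$ rigid, then $M=c\vec N'$ for some $\vec N'$ with $\vec N'[\tau/x]=\vec N$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\tau=k\vec L$. For (1), the normal form of $M[\tau/x]$ has a subterm $k\vec L\vec N$, so \eqref{eq:weight} gives $\wt{M[\tau/x]}\geq\wt{k\vec L\vec N}\geq\wt\tau$. For (3), the head of $M$ cannot be $x$ because $k$ is movable, so it is $c$.

For (2) it suffices to treat single terms, possibly with other free variables, and we use induction on normal forms. If $M$ and $M'$ have the same head, apply the induction hypothesis to their arguments, whose weights are below $\wt\tau$ by \eqref{eq:weight}. Otherwise one head is $x$ and the other is $k$. Say $M'=\lambda\vec y.k\vec L'\vec N'$, where $\vec L'[\tau/x]=\vec L$. If $x$ occurred in $\vec L'$, the normal form of $\vec L$ would contain the longer expression $k\vec L$. So $\vec L'=\vec L$, and $\wt{M'}\geq\wt\tau$ by \eqref{eq:weight}, a contradiction.
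\end{proof}

\subsection{Closed sets}
\begin{definition}
A set $S\subseteq|A|$ is \textbf{saturated} if the following holds for every term $M$ of sort $A$ whose only possible free variable is $x:X$, and every generic term $\tau$ of type $X$:
\[\wt M<\wt\tau\text{ and }M[\tau/x]\in S\quad\Longrightarrow\quad M[s/x]\in S\text{ for all }s\in|X|.\]
A subset of $|I|$ is \textbf{closed} if it is the preimage of a saturated set along an arrow $I\to A$ of $\mC$.
\end{definition}

\begin{lemma}\label{lem:closed}
Closed sets are stable under preimages, finite unions and finite intersections. Diagonals are closed, and so is every set of rigid constants of type $o$.
\end{lemma}
\begin{proof}
Saturated sets are stable under all unions and intersections. If $S$ is saturated then so are $S\times|B|$ and $|B|\times S$, because a tuple weighs at least as much as any part of it. So finitely many closed subsets of $|I|$ are preimages of saturated sets along one common arrow, which proves the first claim. Diagonals are saturated by Lemma \ref{lem:generic}(2), and sets of rigid constants by Lemma \ref{lem:generic}(3).
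\end{proof}

For $T\subseteq|I\times X|$ we put $\forall T=\{i\in|I|:\{i\}\times|X|\subseteq T\}$. Movable constants provide a version of Hilbert's $\tau$-operator for closed sets; see \cite{hilbert} for such operators in fibrations.

\begin{lemma}\label{lem:tau}
Let $X$ be a type, let $T\subseteq|I\times X|$ be closed and let $h$ be an arrow with domain $I$. There is $t\colon I\to X$ such that, for every $i\in|I|$, the term $t(i)$ is generic, $\wt{t(i)}>\wt{h(i)}$, and:
\[(i,t(i))\in T\iff i\in\forall T.\]
Consequently $\forall T$ is closed, also when $X$ is an arbitrary sort.
\end{lemma}
\begin{proof}
Write $T=g^{-1}(S)$ with $S$ saturated. Let $k\colon I\to X$ be a movable constant of arity $I$ with guard $(\lambda x.g(i,x),h(i))$, and put $t(i)=k\,i$. For $i\in|I|$, both $\wt{g(i,x)}$ and $\wt{h(i)}$ are below $\wt{t(i)}$ by \eqref{eq:weight}. Saturation, applied to $M=g(i,x)$, gives the equivalence. Thus $\forall T$ is a preimage of $T$. For a sort $X$, quantify one variable at a time.
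\end{proof}

Taking $I=1$ shows that every type has generic terms of arbitrarily large weight.

Rigid constants serve a different purpose. They present an \emph{arbitrary} subset as the projection of a closed set, in a weakly universal way. This is what will give us implication.

\begin{lemma}\label{lem:cert}
For every $Z\subseteq|I|$ there is a closed set $R_Z\subseteq|I\times o|$, contained in $Z\times|o|$, with the following property. If $T\subseteq|J|$ is closed and $h\colon J\to I$ maps $T$ into $Z$, then there is $c\colon J\to o$ such that $(h(j),c(j))\in R_Z$ for all $j\in T$.
\end{lemma}
\begin{proof}
Let $R_Z$ be the union of all saturated subsets of $|I\times o|$ contained in $Z\times|o|$. It is saturated, hence closed. Given $T=g^{-1}(S)$ with $S$ saturated, let $c\colon J\to o$ be a rigid constant of arity $J$ with guard $(g(j),h(j))$. It suffices to show that the set:
\[G=\{(h(j),c\,j):j\in T\}\subseteq Z\times|o|\]
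is saturated. Suppose that $\wt M+\wt{M'}<\wt\tau$ and $(M,M')[\tau/x]=(h(j),c\,j)$ with $j\in T$. By Lemma \ref{lem:generic}(3), $M'=c\vec N$ with $\vec N[\tau/x]=j$. By \eqref{eq:weight}:
\[\wt{g(\vec N)},\ \wt{h(\vec N)}<\wt{M'}<\wt\tau.\]
Since $M[\tau/x]=h(\vec N)[\tau/x]$, Lemma \ref{lem:generic}(2) gives $M=h(\vec N)$. Since $g(\vec N)[\tau/x]=g(j)\in S$, saturation of $S$ shows that $j'=\vec N[s/x]$ lies in $T$ for every closed $s$. Therefore $(M,M')[s/x]=(h(j'),c\,j')\in G$.
\end{proof}

\subsection{The existential completion of closed sets}
Let $\Psi$ be the existential completion \cite{trotta} of the doctrine of closed sets. Thus $\Psi(I)$ is the poset reflection of the following preorder:
\begin{itemize}
\item \textbf{objects:} pairs $(U,S)$, where $U$ is a sort and $S\subseteq|I\times U|$ is closed;
\item \textbf{order:} $(U,S)\leq(V,T)$ if there is $f\colon I\times U\to V$ such that $(i,u)\in S$ implies $(i,f(i,u))\in T$.
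\end{itemize}
Reindexing is by preimage. We identify a closed $T\subseteq|I|$ with $(1,T)$. We write $\supp(U,S)$ for the projection of $S$ to $|I|$, and put $\nabla Z=(o,R_Z)$ for any $Z\subseteq|I|$. The definition of the order and Lemma \ref{lem:cert} give:
\begin{equation}\label{eq:supp}
\alpha\leq T\iff\supp\alpha\subseteq T,\qquad
\alpha\leq\Psi_h(\nabla Z)\iff h(\supp\alpha)\subseteq Z.
\end{equation}

\begin{proposition}\label{prop:psi}
$\Psi$ is a Heyting doctrine with equality, and closed sets are existential-free in $\Psi$.
\end{proposition}
\begin{proof}
The operations follow the pattern of modified realisability \cite{troelstra}. Let $\alpha=(U,S)$ and $\beta=(V,T)$. All second components below are closed by Lemmas \ref{lem:closed}--\ref{lem:cert}.

We have $\top=|I|$, and $\bot=\emptyset$ because every sort has a global element. The meet is $(U\times V,\{(i,u,v):S(i,u)\text{ and }T(i,v)\})$.

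For joins, let $B$ be the type $o\to o\to o$, with its two projections $b_0,b_1$. Every sort $Y$ has an arrow $B\times Y\times Y\to Y$ sending $(b_0,y,y')$ to $y$ and $(b_1,y,y')$ to $y'$; on each type of $Y$ it is $\lambda\vec z.b(y\vec z)(y'\vec z)$. The pair:
\[\big(B\times U\times V,\{(i,b,u,v):(b=b_0\text{ and }S(i,u))\text{ or }(b=b_1\text{ and }T(i,v))\}\big)\]
is an upper bound of $\alpha$ and $\beta$, using global elements of $U$ and $V$. It is the least one, using the arrow just described.

For $\alpha\in\Psi(I\times X)$ we have $\exists x.\alpha=(X\times U,S)$, and by currying:
\[\forall x.\alpha=\big(U^X,\{(i,f):S(i,x,f(x))\text{ for all }x\in|X|\}\big).\]
Equality is the diagonal. All these formulae commute with reindexing, and the one for $\exists x$ shows that closed sets are existential-free.

For implication, let:
\[Z=\{(i,f)\in|I\times V^U|:S(i,u)\text{ implies }T(i,f(u))\text{ for all }u\in|U|\}\]
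and put $\iota=(V^U\times o,R_Z)\in\Psi(I)$. Let $h\colon J\to I$ and $\gamma=(Y,G)\in\Psi(J)$. By currying, $\gamma\wedge\Psi_h\alpha\leq\Psi_h\beta$ holds exactly when some $F\colon J\times Y\to V^U$ satisfies $(h(j),F(j,y))\in Z$ for all $(j,y)\in G$. By Lemma \ref{lem:cert} this is equivalent to $\gamma\leq\Psi_h\iota$. So $\iota$ is the implication $\alpha\to\beta$, and reindexing preserves it.
\end{proof}

\subsection{A Kripke construction}
Let $\mathbb W$ be the poset with least element $\mathsf 0$, greatest element $\mathsf 1$, and further elements:
\[\wa,\qquad\wb_m\ (m\in\mathbb N\cup\{\infty\}),\qquad\wc_m\ (m\in\mathbb N).\]
The only relations between distinct further elements are:
\[\wb_m\leq\wb_l\text{ and }\wc_m\leq\wb_l\text{ for }m\geq l,\qquad\wc_m\leq\wa.\]
The infimum of a non-empty family $(\wb_{m_s})_s$ is $\wb_{\sup_s m_s}$. The feature that will refute (MP) is that $\wa$ has a non-zero common lower bound with each $\wb_m$ for finite $m$, but has none with $\wb_\infty$.

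We code the non-zero elements by terms of the sort $W=(o,\,o\to o)$. For $f\in|o\to o|$, put $\nu(f)=\infty$ if the variable $z$ occurs in $fz$, and $\nu(f)=\wt f$ otherwise. Choose distinct rigid constants $r_{\mathsf 1},r_\wa,r_\wb,r_{\wc_0},r_{\wc_1},\dots$ of type $o$, called \textbf{tags}. The set $K\subseteq|W|$ of pairs whose first entry is a tag is closed. Define $\ell\colon K\to\mathbb W$ by:
\[\ell(r_{\mathsf 1},f)=\mathsf 1,\quad\ell(r_\wa,f)=\wa,\quad\ell(r_\wb,f)=\wb_{\nu(f)},\quad\ell(r_{\wc_m},f)=\wc_m.\]
Let $q\preceq p$ be the predicate $\nabla\{(q,p)\in K\times K:\ell(q)\leq\ell(p)\}$ of $\Psi(W\times W)$. By \eqref{eq:supp}, it is transitive in $\Psi$, it entails $K(q)\wedge K(p)$, and $K(p)\vdash p\preceq p$.

\begin{definition}
Let $P(I)$ consist of those $\alpha\in\Psi(I\times W)$ such that:
\[\alpha(i,p)\vdash K(p)\qquad\text{and}\qquad q\preceq p\wedge\alpha(i,p)\vdash\alpha(i,q),\]
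with the order of $\Psi$ and reindexing in the variable $i$.
\end{definition}

This is Kripke semantics with constant domains, carried out in the internal logic of $\Psi$. Accordingly $P$ is a Heyting doctrine with equality. The operations $\bot,\wedge,\vee,\exists x,\forall x$ are those of $\Psi$, where $\forall x.\alpha\vdash K(p)$ holds because $X$ has a global element. Truth is $K(p)$, equality is $K(p)\wedge x=y$, and implication is:
\[K(p)\wedge\forall q.(q\preceq p\wedge\alpha(i,q)\to\beta(i,q)).\]

Given a closed $S\subseteq|I|$ and an arrow $e=(e_1,e_2)\colon I\to W$ with $e(S)\subseteq K$, we define the \textbf{principal} predicate $[S,e]\in P(I)$ by:
\[[S,e](i,p):=S(i)\wedge p\preceq e(i).\]
The \textbf{value} of $\alpha=[S,e]$ is the function $\overline\alpha\colon|I|\to\mathbb W$ equal to $\ell(e(i))$ on $S$ and to $\mathsf 0$ elsewhere. A reindexing of a principal predicate is principal, and its value is obtained by composition.

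\begin{lemma}\label{lem:principal}
Every predicate of $P$ has the form $\exists c.\gamma$ with $\gamma$ principal, and the existential-free predicates are exactly the principal ones. For principal $\alpha$ and $\beta$, we have $\alpha\leq\beta$ if and only if $\overline\alpha\leq\overline\beta$ pointwise.
\end{lemma}
\begin{proof}
For any $\beta\in P(I)$ we have:
\begin{equation}\label{eq:yoneda}
[S,e]\leq\beta\text{ in }P\iff S(i)\vdash\beta(i,e(i))\text{ in }\Psi.
\end{equation}
Indeed, from left to right we substitute $e(i)$ for $p$, and from right to left we use downward closure of $\beta$. Together with \eqref{eq:supp}, this proves the claim about values. Since $S$ is existential-free in $\Psi$, it also shows that principal predicates are existential-free in $P$.

Let $\alpha\in P(I)$ be represented by $(U,S)$, with $S\subseteq|I\times W\times U|$. The projection $\pi$ to $W$ maps $S$ into $K$, so $[S,\pi]\in P(I\times W\times U)$ is defined, and:
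\[\exists q,u.[S,\pi](i,q,u,p)\dashv\vdash\exists q.(\alpha(i,q)\wedge p\preceq q)\dashv\vdash\alpha(i,p).\]
So $\alpha=\exists c.\gamma$ with $\gamma$ principal. If $\alpha$ is existential-free, then $\alpha\vdash\gamma(i,t(i))\vdash\alpha$ for some $t$, and $\alpha$ is principal.
\end{proof}

To compute universal quantifiers we need two identities. Let $X$ be a type, let $k$ be a constant of type $o\to X$, let $F$ be a term of type $o\to o$ whose only possible free variable is $x:X$, and let $f\in|o\to o|$. Then:
\begin{equation}\label{eq:nu}
\nu(\lambda z.F[kz/x]z)=\sup_{s\in|X|}\nu(F[s/x]),\qquad\nu(f)=\sup_{s\in|o|}\wt{fs}.
\end{equation}
For the first, if neither $x$ nor $z$ occurs in $Fz$, both sides equal $\wt F$. Otherwise the left side is $\infty$. So is the right side: this is clear if only $z$ occurs, while if $x$ occurs then $\nu(F[\tau/x])\geq\wt{F[\tau/x]}\geq\wt\tau$ for every generic $\tau$, by Lemma \ref{lem:generic}(1). The second identity follows from Lemma \ref{lem:generic}(1) in the same way.

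\begin{lemma}\label{lem:forall}
Let $X$ be a type and let $\alpha=[S,e]\in P(I\times X)$. For $i\in\forall S$, the tag $e_1(i,s)$ does not depend on $s\in|X|$. The predicate $\forall x.\alpha$ is principal, with value $i\mapsto\inf_{s\in|X|}\overline\alpha(i,s)$.
\end{lemma}
\begin{proof}
Fix a generic term $\tau$ of type $X$ and a constant $k$ of type $o\to X$. If $i\in\forall S$, then $e_1(i,\tau)$ is a tag, so the open term $e_1(i,x)$ is that tag by Lemma \ref{lem:generic}(3). This is the first claim. Now put:
\[\alpha'=[\forall S,e'],\qquad e'(i)=(e_1(i,\tau),\ \lambda z.e_2(i,kz)z).\]
We have $\overline{\alpha'}(i)=\inf_s\overline\alpha(i,s)$. Outside $\forall S$ both sides are $\mathsf 0$. On $\forall S$ the equality is immediate unless the tag is $r_\wb$, and then it follows from \eqref{eq:nu}.

By Lemma \ref{lem:principal}, a principal $\gamma(i,c)$ therefore entails $\alpha'(i)$ exactly when it entails $\alpha(i,x)$ in context $(i,c,x)$, that is, exactly when it entails $\forall x.\alpha$. Every element of $P(I)$ has the form $\exists c.\gamma$, so $\alpha'$ and $\forall x.\alpha$ have the same lower bounds and are equal.
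\end{proof}

\begin{proposition}\label{prop:godel}
$P$ is a G\"odel doctrine in which $\top$, $\bot$ and the equality predicates are quantifier-free.
\end{proposition}
\begin{proof}
Conditions (i) and (ii) of Definition \ref{def:godel} follow from Lemmas \ref{lem:principal} and \ref{lem:forall}, quantifying one variable at a time. Call a predicate \textbf{basic} if it has the form $[T,(g,\lambda z.h)]$ for arrows $g,h\colon I\to o$, so that $z$ does not occur in $h$. Basic predicates are closed under reindexing. They include $\top$, $\bot$ and equality: take $g=h=r_{\mathsf 1}$, and let $T$ be the whole set, the empty set or the diagonal. By Lemma \ref{lem:forall} and the second identity in \eqref{eq:nu}, comparison of values gives:
\[[S,e]=\forall x:o.\big[S\times|o|,\ (e_1(i),\lambda z.e_2(i)x)\big].\]
So it remains to prove that basic predicates are quantifier-free.

Let $\phi=[T,(g,\lambda z.h)]\in P(I)$ and $\alpha=[S,e]\in P(I\times X)$, with $\forall x.\alpha\vdash\phi$. By condition (ii) we can find witnesses one variable at a time, so we may assume that $X$ is a type. Let $t$ be given by Lemma \ref{lem:tau} for $S$ and $h$. We show that $\overline\alpha(i,t(i))\leq\overline\phi(i)$ for every $i\in|I|$.

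If $(i,t(i))\notin S$, the left side is $\mathsf 0$. So let $i\in\forall S$. If $\overline\alpha(i,s)$ does not depend on $s$, it equals its infimum, which is at most $\overline\phi(i)$. Otherwise the tag is $r_\wb$ and $x$ occurs in $e_2(i,x)$. Then the infimum is $\wb_\infty$, so $\overline\phi(i)$ is either $\mathsf 1$ or $\wb_{\wt{h(i)}}$. By Lemma \ref{lem:generic}(1):
\[\nu(e_2(i,t(i)))\geq\wt{t(i)}>\wt{h(i)},\]
and hence $\overline\alpha(i,t(i))\leq\wb_{\wt{h(i)}}\leq\overline\phi(i)$.
\end{proof}

\begin{proposition}\label{prop:fail}
$P$ does not satisfy \textup{(MP)}.
\end{proposition}
\begin{proof}
The predicate $\psi_D(x)=[\,|o|,(r_\wb,\lambda z.x)]$ of $P(o)$ is basic, hence quantifier-free, and its value at $s$ is $\wb_{\wt s}$. So $\forall x.\psi_D$ is principal with value $\wb_\infty$. Let $\gamma\in P(1)$ be principal with value $\wa$. No $p\in K$ has $\ell(p)$ below both $\wa$ and $\wb_\infty$, so $\gamma\wedge\forall x.\psi_D$ has empty support. By \eqref{eq:supp}:
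\[\gamma\vdash\neg\forall x.\psi_D(x).\]
If (MP) held, then $\gamma\vdash\exists x.\neg\psi_D(x)$. As $\gamma$ is existential-free, we would have $\gamma\wedge\psi_D(s)\vdash\bot$ for some $s\in|o|$. But by Lemma \ref{lem:principal} the principal predicate with value $\wc_{\wt s}$ entails both $\gamma$ and $\psi_D(s)$, and does not entail $\bot$.
\end{proof}

\subsection{The Beck-Chevalley conditions}
A Heyting doctrine with equality has adjoints along every arrow:
\begin{equation}\label{eq:adj}
\exists_f\alpha(b)=\exists a.(f(a)=b\wedge\alpha(a)),\qquad\forall_f\alpha(b)=\forall a.(f(a)=b\to\alpha(a)).
\end{equation}
These need not satisfy the Beck-Chevalley conditions for every pullback that happens to exist in the base. We deal with this by adding arrows that destroy the offending pullbacks and are invisible to the fibres.

\begin{lemma}\label{lem:bc}
Let $P$ be a Heyting doctrine with equality over a small cartesian closed category $\mC$ in which every object has a global element. There are a cartesian closed category $\mC'$ and a full, identity-on-objects, strictly cartesian closed functor $F\colon\mC'\to\mC$ such that $PF^{\op}$ is a hyperdoctrine.
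\end{lemma}
\begin{proof}
For a predicate $\sigma\in P(I)$, define a category $\mC_\sigma$ with the objects of $\mC$. Its arrows $X\to Y$ are arrows $I\times X\to Y$ of $\mC$, composed with $i:I$ as a parameter, where $f$ and $g$ are identified when:
\[i:I\;|\;\sigma(i)\vdash\lambda x.f(i,x)=\lambda x.g(i,x).\]
Composition, pairing and currying respect this identification, because on transposes they are computed by arrows of $\mC$ between exponentials. Hence $\mC_\sigma$ is cartesian closed, and the canonical functor $\mC\to\mC_\sigma$ preserves this structure strictly.

The category $\mC'$ also has the objects of $\mC$. An arrow $f'\colon X\to Y$ consists of an arrow $f$ of $\mC$, together with an arrow $f_{\sigma,m}\colon X\to Y$ of $\mC_\sigma$ for every predicate $\sigma$ and every $m\in\mathbb N$. We require $f_{\sigma,m}$ to be the image of $f$ for all but finitely many pairs $(\sigma,m)$. With componentwise operations $\mC'$ is cartesian closed, and $F(f')=f$ has the stated properties. So $PF^{\op}$ is a Heyting doctrine with equality, with adjoints \eqref{eq:adj}.

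Consider a pullback $f'h'=g'k'$ in $\mC'$, where $f'\colon A\to B$, $g'\colon C\to B$, $h'\colon E\to A$ and $k'\colon E\to C$. Let $\sigma\in P(A\times C)$ be $f(a)=g(c)$. Choose $m$ such that the $(\sigma,m)$-components of all four arrows are the images of $f,g,h,k$.

Take any global element $e'\colon1\to E$ in $\mC'$. Modify the cone $(h'e',k'e')$ at the single index $(\sigma,m)$, putting there the arrows $1\to A$ and $1\to C$ of $\mC_\sigma$ given by the parameters $a$ and $c$. By the choice of $\sigma$ the result is still a cone, so it factors through $E$. The $(\sigma,m)$-component of the factorisation is represented by an arrow $r\colon A\times C\to E$ with:
\[a:A,c:C\;|\;f(a)=g(c)\vdash h(r(a,c))=a\wedge k(r(a,c))=c.\]
By \eqref{eq:adj}, this sequent gives $P_g\exists_f\leq\exists_kP_h$ and $\forall_kP_h\leq P_g\forall_f$. The opposite inequalities hold for any commutative square.
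\end{proof}

Since $F$ is full, is the identity on objects and preserves products strictly, $P$ and $PF^{\op}$ have the same predicates, connectives and quantifiers, and the same existential-free and quantifier-free elements. So one is a G\"odel doctrine, or satisfies one of our four principles, exactly when the other does.

\subsection{Rules without principles}
We can now assemble the counterexample.

\begin{theorem}\label{thm:counter}
There is a G\"odel hyperdoctrine in which every object has a global element, the predicates $\top$, $\bot$ and $x=y$ are quantifier-free, and each of \textup{(MP)}, \textup{(MMP)}, \textup{(IP)} and \textup{(DI)} fails.
\end{theorem}
\begin{proof}
Apply Lemma \ref{lem:bc} to the doctrine of Propositions \ref{prop:godel} and \ref{prop:fail}. The result satisfies \Hbot{} and refutes (MP), hence (MMP). As it has inhabited sorts, Theorem \ref{thm:char} shows that (IP) and (DI) fail too.
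\end{proof}

The rule versions of all four principles hold in this hyperdoctrine, by \cite[Thms.~3.16, 5.2, 5.3 and Cor.~5.4]{tsp}.

\begin{remark}
Under \Hbot, Theorem \ref{thm:char} shows that (IP) implies (MMP). The converse is false. Repeat the construction with $\ell(r_\wb,f)=\wb_0$ for all $f$. Lemma \ref{lem:principal} is unchanged, and for $\alpha=[S,e]$ and $i\in\forall S$ the value $\overline\alpha(i,s)$ no longer depends on $s$. Hence $\forall x.\alpha\dashv\vdash\alpha(i,t(i))$ for the arrow $t$ of Lemma \ref{lem:tau}. We obtain a G\"odel hyperdoctrine in which every existential-free predicate is quantifier-free and (MMP) holds. It is not conjunctive, because no element of $\mathbb W$ lies above every $\wc_m$ and below both $\wa$ and $\wb_0$. So (IP) and (DI) fail.
\end{remark}

\begin{corollary}\label{cor:subsets}
A subset of the hypotheses \Himp, \Hand, \Hbot{} implies \textup{(DI)} for all G\"odel hyperdoctrines if and only if it contains \Hbot{} and at least one of the other two.
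\end{corollary}
\begin{proof}
Sufficiency follows from Theorem \ref{thm:char}, Remark \ref{rem:points} and Proposition \ref{prop:imp}. Every other subset is satisfied by Example \ref{ex:empty} or by the hyperdoctrine of Theorem \ref{thm:counter}.
\end{proof}

\section{Conclusion}
For G\"odel hyperdoctrines with inhabited sorts, the Dialectica clause for implication depends on a single property, the closure of existential-free predicates under binary conjunction. One proper decidable predicate is enough to force this property. In the arithmetical setting for which the interpretation was designed, the notion of G\"odel hyperdoctrine therefore needs no additional axioms to validate (DI). Outside that setting the property is independent of the other axioms, and so is Markov Principle.

The tripos-to-topos results of \cite{tsp} suggest a further question, which we have not settled: whether a G\"odel hyperdoctrine with inhabited sorts must be conjunctive when it is a tripos. Our construction makes no attempt to provide a generic predicate.

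\end{document}
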